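\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Non-overlapping codes and\\ slowly synchronizing automata with zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The slowest known synchronizing $n$-state automata with zero over a fixed alphabet have reset threshold $n^2/4+O(n)$. We show that no upper bound of this form holds: the threshold can exceed $n^2/4$ by $(\frac13-o(1))n^{3/2}$ with two letters and by $\Omega(n^2/\log n)$ with three. We also prove that a synchronizing $k$-letter automaton which merges states only in its zero has a reset word of length $O(n^{3/2}\sqrt{k\log n})$.
\end{abstract}

\section{Background and the plan of the paper}

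This paper is about the influence of the alphabet size on the speed at which an automaton with zero can be reset. By an \emph{automaton} we mean a complete deterministic one, with a finite state set $Q$ and a finite alphabet $\Sigma$; it is an $n$-\emph{automaton} if $|Q|=n$. We write $q\cdot w$ for the state reached from $q$ under a word $w\in\Sigma^*$, and $\varepsilon$ for the empty word. If $q\cdot w$ does not depend on $q$, then $w$ is a \emph{reset word}. An automaton that has reset words is \emph{synchronizing}, and the length of a shortest one is its \emph{reset threshold}. The \v{C}ern\'y conjecture bounds this threshold by $(n-1)^2$; see the survey~\cite{Vo22}.

A \emph{zero}, or sink, is a state $0$ fixed by all letters. An automaton with zero is synchronizing exactly when $0$ is reachable from every state, and its reset words are those that send all states to $0$. Such automata form one of the two cases to which estimates of reset thresholds are usually reduced, the other being strongly connected automata. Their reset words are also the mortal words of the partial automata obtained by deleting the zero; see~\cite{Ry24} for this point of view.

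When the alphabet is unrestricted, the worst case is known. Rystsov~\cite[Theorem~6.1]{Ry97} proved that the largest reset threshold of an $n$-automaton with zero is $n(n-1)/2$. His extremal automata, however, have $n-1$ letters. Let $Z_k(n)$ denote the largest reset threshold of a synchronizing $n$-automaton with zero and $k$ letters. The problem of finding $Z_k(n)$ for fixed $k$ was taken up by Martyugin~\cite{Ma08}, who showed that $Z_2(n)\ge\lceil(n^2+6n-16)/4\rceil$ for $n\ge8$. Pribavkina~\cite{Pr11} used incomplete sets of words to reach $n^2/4+n/2-1$ over any fixed alphabet. Ananichev and Vorel~\cite{AV19} obtained
\[
Z_2(n)\ge \tfrac14n^2+2n-9\qquad\text{for } n\ge16,\ n\equiv4\pmod{12},
\]
which is the current record according to~\cite[item~B1]{Vo25}. These bounds differ only in their linear terms, and it has remained open whether
\begin{equation}\label{eq:question}
Z_k(n)=\tfrac14n^2+O(n)
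\end{equation}
for fixed $k$. We prove that \eqref{eq:question} is false for every $k\ge2$. We do not determine the leading coefficient of $Z_k(n)$, which is still only known to lie between $\frac14$ and $\frac12$.

Our construction shares the idea of treating words as letters with a technique of Ananichev, Gusev, and Volkov~\cite{AGV13}. To estimate a reset threshold, they pass to the automaton defined by the actions of certain words, recognize in it a simpler slow automaton, and count how many times the longer words have to be used. In this way they derive the threshold of the \v{C}ern\'y automaton from that of a coloring of Wielandt's digraph. We go in the opposite direction. We start from Rystsov's automaton and build an automaton over a small alphabet in which prescribed words act as Rystsov's letters. The difficulty is to do so while wasting almost no states.

Section~2 recalls Rystsov's automata and introduces the codes that replace their letters. Section~3 turns such a code into an automaton and bounds its reset threshold. In Section~4 we choose the codes and obtain the main results,
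\[
Z_2(n)\ge\tfrac14n^2+\tfrac13n^{3/2}-O(n^{5/4})
\quad\text{and}\quad
Z_k(n)\ge\tfrac14n^2+\Omega\Bigl(\frac{n^2}{\log_k n}\Bigr)\ \text{ for } 3\le k\le n.
\]
Section~5 deals with automata that merge states only in the zero. This class contains Rystsov's automata, but over a fixed alphabet its reset thresholds turn out to be subquadratic. Section~6 discusses the limits of the construction and offers a conjecture.

\section{Rystsov's automata and non-overlapping codes}

Rystsov's automaton has states $0,1,\dots,m$ and letters $c_1,\dots,c_m$. The letter $c_1$ sends $1$ to $0$, the letter $c_j$ with $j>1$ swaps $j-1$ and $j$, and all other transitions are loops. To see why it is slow, put a token on each non-zero state and let the letters move the tokens. Each of the $m+1-j$ tokens that start at $j,\dots,m$ has to pass from $j$ to $j-1$. Only $c_j$ makes this happen, and it serves one token at a time. Hence a reset word contains $c_j$ at least $m+1-j$ times.

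We are going to replace $c_j$ by a word $u_j$. For the count to survive, occurrences of these words must not share letters. Fix an alphabet $\Sigma$ containing two distinct letters $a$ and $b$. A list $U=(u_1,\dots,u_m)$ of distinct words over $\Sigma$ is called \emph{admissible} if
\begin{enumerate}
\item[(A1)] no word of $U$ is a factor of another one, and no non-empty proper prefix of a word of $U$ is a suffix of a word of $U$;
\item[(A2)] every word of $U$ starts with $a$ and has no factor $bb$.
\end{enumerate}
Condition (A1) says that $U$ is a \emph{non-overlapping code}; see~\cite{Bl15}. It ensures that any two different occurrences of words of $U$ in any word are disjoint. Condition (A2) reserves the word $bb$ for another purpose.

We verify (A1) by the classical device of a marker, which goes back to Gilbert~\cite{Gi60}.

\begin{lemma}\label{lem:marker}
Let $K\ge1$. Suppose that every word of $U$ starts with $a^K$, has no other occurrence of $a^K$, and ends with a letter different from $a$. If no word of $U$ is a prefix of another one, then $U$ satisfies \emph{(A1)}.
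\end{lemma}

\begin{proof}
Let $p$ be a prefix of $u_i$ that ends with a letter different from $a$. Then $p$ starts with $a^K$, so it can occur in $u_j$ only as a prefix. Taking $p=u_i$, we see that $u_i$ is not a factor of $u_j$ for $j\ne i$. If a non-empty proper prefix $p$ of $u_i$ were a suffix of $u_j$, the same remark would give $p=u_j$, and $u_j$ would be a proper prefix of $u_i$.
\end{proof}

Three parameters of an admissible list will matter. For $j<m$, let $\nu_j$ be the number of proper prefixes of $u_{j+1}$ that are not prefixes of $u_j$. We put
\[
\sigma=\sum_{j=1}^m|u_j|,\qquad
\gamma=\sum_{j=1}^m(m+1-j)|u_j|,\qquad
\omega=\sum_{j=1}^{m-1}\nu_j .
\]
Thus $\gamma$ is the result of the above count when $c_j$ costs $|u_j|$. The number $\omega$ will count wasted states. Both $\gamma$ and $\omega$ depend on the order of the list.

\section{The automaton of a code}

Let $U=(u_1,\dots,u_m)$ be admissible, and put $u_{m+1}=bb$. For $1\le j\le m$, let $P_j$ consist of all proper prefixes of $u_j$ and all proper prefixes of $u_{j+1}$, including $\varepsilon$. Denote by $[w]_j$ the longest suffix of a word $w$ that belongs to $P_j$. This is the information kept by the string matching automaton of Aho and Corasick~\cite{AC75} for the patterns $u_j$ and $u_{j+1}$.

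\begin{lemma}\label{lem:suffix}
Let $w\in\Sigma^*$, $x\in\Sigma$, and $1\le j\le m$.

\emph{(a)} We have $[wx]_j=[\,[w]_jx\,]_j$. For $u\in\{u_j,u_{j+1}\}$, the word $wx$ ends with $u$ if and only if $[w]_jx$ does.

\emph{(b)} At most one of $u_1,\dots,u_{m+1}$ is a suffix of $w$. If $u_i$ is such a suffix, then $[w]_j=[u_i]_j$.
\end{lemma}

\begin{proof}
(a) If a suffix $yx$ of $wx$ lies in $P_j\cup\{u_j,u_{j+1}\}$, then $y$ is a suffix of $w$ lying in $P_j$, and so $y$ is a suffix of $[w]_j$. Hence $wx$ and $[w]_jx$ have the same suffixes in $P_j\cup\{u_j,u_{j+1}\}$.

(b) By (A1) and (A2), none of $u_1,\dots,u_{m+1}$ is a factor of another one. This gives the first claim. It also shows that $u_i$ is not a factor of any word in $P_j$. Therefore $[w]_j$ is shorter than $u_i$ and is a suffix of $u_i$.
\end{proof}

For $s\ge2$, we define an automaton $\mathscr{A}(U,s)$ over $\Sigma$ whose states are arranged in \emph{levels}. Level $0$ consists of the zero. For $1\le j\le m$, level $j$ consists of the pairs $(j,p)$ with $p\in P_j$. Level $m+1$ consists of the states $r_1,\dots,r_s$ and $r_s'$. On the levels $1,\dots,m$, a letter $x$ acts as follows:
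\[
(j,p)\cdot x=
\begin{cases}
0 &\text{if $px$ ends with $u_j$ and $j=1$},\\
(j-1,[u_j]_{j-1}) &\text{if $px$ ends with $u_j$ and $j>1$},\\
(j+1,[u_{j+1}]_{j+1}) &\text{if $px$ ends with $u_{j+1}$ and $j<m$},\\
r_1 &\text{if $px$ ends with $u_{j+1}$ and $j=m$},\\
(j,[px]_j) &\text{otherwise}.
\end{cases}
\]
The top level is a ring turned by every letter. We put $r_i\cdot x=r_{i+1}$ for $i<s$ and $r_s\cdot x=r_s'\cdot x=r_1$, with two exceptions:
\[
r_{s-1}\cdot b=r_s',\qquad r_s'\cdot b=(m,b).
\]
Since $|P_j|=|u_j|+\nu_j$ for $j<m$ and $|P_m|=|u_m|+1$, the automaton has
\begin{equation}\label{eq:states}
\sigma+\omega+s+3
\end{equation}
states.

For a word $w$, let $r_s^w$ stand for $r_s'$ if $w$ ends with $b$ and for $r_s$ otherwise, and put
\[
S_w=\{(1,[w]_1),\dots,(m,[w]_m)\}\cup\{r_1,\dots,r_{s-1},r_s^w\}.
\]
This set has one state on each of the levels $1,\dots,m$ and $s$ states on the top level. The next lemma shows that, on such sets, the words $u_j$ move states between levels just as the letters $c_j$ do in Rystsov's automaton.

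\begin{lemma}\label{lem:action}
Every letter $x$ maps $S_w$ injectively into $S_{wx}\cup\{0\}$. If $wx$ ends with none of $u_1,\dots,u_{m+1}$, then all states of $S_w$ keep their levels. If $wx$ ends with $u_i$, then exactly one state of $S_w$ goes from level $i$ to level $i-1$; when $i>1$, one state goes from level $i-1$ to level $i$; and all other states keep their levels.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:suffix}(a), the letter $x$ sends $(j,[w]_j)$ to $(j,[wx]_j)$ unless $wx$ ends with $u_j$ or $u_{j+1}$. It maps $\{r_1,\dots,r_{s-1},r_s^w\}$ bijectively onto $\{r_1,\dots,r_{s-1},r_s^{wx}\}$ unless $wx$ ends with $bb$. It remains to inspect the exceptional states when $wx$ ends with $u_i$. The index $i$ is unique by Lemma~\ref{lem:suffix}(b).

If $i=1$, the state $(1,[w]_1)$ goes to $0$. If $1<i\le m$, then by Lemma~\ref{lem:suffix}(b) the states $(i,[w]_i)$ and $(i-1,[w]_{i-1})$ go to $(i-1,[wx]_{i-1})$ and $(i,[wx]_i)$ respectively. Finally, let $i=m+1$. Then $x=b$, and $r_s^w=r_s'$ goes to $(m,b)=(m,[wx]_m)$. The state $(m,[w]_m)$ goes to $r_1$, while $r_1,\dots,r_{s-1}$ go to the other $s-1$ top states of $S_{wx}$.
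\end{proof}

\begin{prop}\label{prop:main}
Let $U$ be an admissible list over a $k$-letter alphabet. The automaton $\mathscr{A}(U,s)$ is synchronizing, and its reset threshold is at least $s\sigma+\gamma$. Consequently, for all $n\ge\sigma+\omega+5$,
\begin{equation}\label{eq:main}
Z_k(n)\ge\sigma(n-3-\sigma)+(\gamma-\omega\sigma).
\end{equation}
\end{prop}

\begin{proof}
We first show that every non-zero state can be sent to a lower level. For a state of the ring, a suitable power of $b$ does this. A state $(j,p)$ belongs to $S_p$, and we apply $u_j$ to it. In the word $pu_j$, no occurrence of any of $u_1,\dots,u_{m+1}$ ends within the suffix $u_j$, apart from this suffix itself. For $u_1,\dots,u_m$ this follows from (A1), and for $bb$ from (A2). By Lemma~\ref{lem:action}, the state $(j,p)\cdot u_j$ has level $j-1$. Thus the automaton is synchronizing.

Now let $w$ be a reset word. Put a token on each of the $m+s$ states of $S_\varepsilon$ and read $w$. By Lemma~\ref{lem:action} and induction, after a prefix $v$ of $w$ the tokens that have not reached $0$ occupy distinct states of $S_v$.

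Fix $j\le m$. There are $s+m+1-j$ tokens that start on level $j$ or above. All of them finish at $0$, and a letter changes the level by at most one, so each of them passes from level $j$ to level $j-1$. By Lemma~\ref{lem:action}, such a passage takes place only at the last letter of an occurrence of $u_j$, and each occurrence serves at most one token. Hence $u_j$ occurs in $w$ at least $s+m+1-j$ times. All occurrences of $u_1,\dots,u_m$ are pairwise disjoint, and therefore
\[
|w|\ge\sum_{j=1}^m(s+m+1-j)|u_j|=s\sigma+\gamma.
\]
In view of \eqref{eq:states}, the choice $s=n-3-\sigma-\omega$ gives \eqref{eq:main}.
\end{proof}

\section{Series of slowly synchronizing automata with zero}

\paragraph*{4.1. Overview.}
When $\sigma$ is within $O(\sqrt n)$ of $n/2$, the first term of \eqref{eq:main} is $n^2/4-O(n)$. This is the balance already present in Martyugin's automata~\cite{Ma08}: half of the states hold tokens, and the other half form a path that the tokens traverse one by one.

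The gain comes from the term $\gamma-\omega\sigma$. Cutting the path into $m$ levels makes room for $m$ more tokens on the path itself, and each of them contributes at most $\sigma$ to the threshold. On the other hand, level $j$ has to recognize $u_{j+1}$ as well as $u_j$. The $\nu_j$ states needed for this are taken from the ring, at a cost of $\sigma$ each. So we look for lists with many words in which neighbors have nearly the same prefixes.

\paragraph*{4.2. Automata with two letters.}
Here we arrange that $\omega=0$ by letting all words branch off a single infinite word.

\begin{theorem}\label{thm:binary}
$Z_2(n)\ge\frac14n^2+\frac13n^{3/2}-O(n^{5/4})$.
\end{theorem}

\begin{proof}
For $K\ge3$, consider the words
\begin{equation}\label{eq:binary}
a^Kb\,(a^{K-1}b)^t\,a^ib,\qquad t\ge0,\quad 1\le i\le K-2.
\end{equation}
All their proper prefixes are prefixes of the infinite word $a^Kb\,a^{K-1}b\,a^{K-1}b\cdots$, whereas the words themselves are not. Hence none of them is a prefix of another one, and Lemma~\ref{lem:marker} gives (A1). Condition (A2) is clear.

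Give the word \eqref{eq:binary} the number $j=t(K-2)+i$. These numbers run through all positive integers, and the word number $j$ has length
\[
\ell_j=j+2t+K+2 .
\]
In particular, $\ell_1<\ell_2<\cdots$. Let $U$ consist of the words with numbers $m,m-1,\dots,1$, in this order. Every proper prefix of a word of $U$ is a prefix of all earlier words, so
\[
\omega=0,\qquad \sigma=\sum_{j=1}^m\ell_j,\qquad
\gamma=\sum_{j=1}^mj\ell_j\ge\sum_{j=1}^mj^2\ge\frac{m^3}3 .
\]

For large $n$, take $K=\lceil n^{1/4}\rceil$ and the largest $m$ for which $\sigma\le n/2$. Since $\ell_j\ge j$, we have $m\le\sqrt n$. As $t\le j/(K-2)$, it follows that $\ell_j=j+O(n^{1/4})$ for all $j\le m+1$. By the maximality of $m$,
\[
\frac n2<\sigma+\ell_{m+1}=\frac{m^2}2+O(n^{3/4}).
\]
Thus $m\ge\sqrt n-O(n^{1/4})$ and $\sigma=n/2-O(\sqrt n)$. We obtain $\sigma(n-3-\sigma)=n^2/4-O(n)$ and $\gamma\ge\frac13n^{3/2}-O(n^{5/4})$, and Proposition~\ref{prop:main} completes the proof.
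\end{proof}

For a numerical example, take $K=4$ and $m=12$. The lengths of the words are
\[
7,\ 8,\ 11,\ 12,\ 15,\ 16,\ 19,\ 20,\ 23,\ 24,\ 27,\ 28,
\]
so that $\sigma=210$ and $\gamma=1648$. With $s=211$ we get a binary $424$-automaton whose reset threshold is at least $45\,958$. The bound of~\cite{AV19} for this number of states is $45\,783$.

\paragraph*{4.3. Automata with three or more letters.}
With a third letter, a prefix code can have substantially more words than proper prefixes. We use this to fit about $n/\log_k n$ short words into the list. They are preceded by one long word, which keeps all the additional tokens far from the zero.

\begin{theorem}\label{thm:ternary}
There is a constant $n_0$ such that, for all $n\ge n_0$ and $3\le k\le n$,
\[
Z_k(n)\ge\frac{n^2}4+\frac{n^2}{3000\log_k n}.
\]
\end{theorem}

\begin{proof}
Let $\Sigma$ have $k$ letters, among them $a$, $b$, and $c$. Put
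\[
d=\lceil\log_{k-1}n\rceil,\qquad K=d+2,\qquad L=2d+5 .
\]
Note that $d\le\log_2n+1$, so all estimates below are uniform in $k$. Call the words
\[
a^Kb\,v\,x\quad\text{and}\quad a^Kb\,v\,a\,x,\qquad
v\in(\Sigma\setminus\{b\})^d,\quad x\in\Sigma\setminus\{a\},
\]
\emph{short}, and call $v$ their \emph{address}. There are more than $n$ short words, and each has length at most $L$.

Let $h=\bigl\lfloor\lfloor n/2\rfloor/(8L)\bigr\rfloor$, and let $u_2,\dots,u_{h+1}$ be the first $h$ short words in lexicographic order. Put $u_1=a^Kc^t$, where $t$ is chosen so that the list $U=(u_1,\dots,u_{h+1})$ has $\sigma=\lfloor n/2\rfloor$. The short words in $U$ have total length at most $\sigma/8$. Hence $|u_1|\ge\frac78\sigma$, and $t\ge1$ for large $n$.

No word of $U$ is a prefix of another one. Apart from the initial run, every run of $a$'s in these words has length at most $d+1<K$. So Lemma~\ref{lem:marker} gives (A1). Condition (A2) holds because addresses are non-empty and do not contain $b$.

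Next we estimate $\omega$. Every prefix counted in some $\nu_j$ has the form $a^Kby$. The words of $U$ with a given prefix are consecutive, so each prefix is counted at most once. Every address is shared by $2(k-1)\ge4$ short words. Therefore the addresses occurring in $U$ are the lexicographically first $g$ ones, where $g\le h/4+1$. For a counted prefix $a^Kby$, the word $y$ is either $v$ or $va$ for one of these addresses $v$, or else a proper prefix of one of them. For $1\le i\le d$, the first $g$ addresses have $\lceil g/(k-1)^i\rceil$ different prefixes of length $d-i$. Thus
\[
\omega\le2g+\sum_{i=1}^d\Bigl(\frac g{2^i}+1\Bigr)\le3g+d\le\frac34h+d+3 .
\]
In particular, $n\ge\sigma+\omega+5$ for large $n$. Since $\gamma\ge h|u_1|\ge\frac78h\sigma$, we get
\[
\gamma-\omega\sigma\ge\frac{h\sigma}8-(d+3)\sigma\ge\frac{\sigma^2}{64L}-(d+4)\sigma .
\]
Proposition~\ref{prop:main} now yields
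\[
Z_k(n)\ge\frac{n^2}4+\frac{n^2}{256L}-O(n\log n).
\]
Finally, $(k-1)^2\ge k$ and $\log_kn\ge1$, so $L\le4\log_kn+7\le11\log_kn$. As $256\cdot11<3000$, the claimed bound holds for all large $n$.
\end{proof}

The theorem also says something about growing alphabets. For every fixed $\alpha$ with $0<\alpha\le1$, an alphabet of $\lceil n^\alpha\rceil$ letters suffices to raise the coefficient of $n^2$ strictly above $\frac14$.

\section{Reversible automata with zero}

Call an automaton with zero \emph{reversible} if $q\cdot x=q'\cdot x\ne0$ implies $q=q'$ for every letter $x$. Rystsov's automata are reversible. The automata of Section~4 are not, because string matching forgets failed attempts. One might hope to imitate Rystsov's letters more economically without forgetting anything, so that every state could carry a token. The next theorem rules this out.

\begin{theorem}\label{thm:reversible}
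For $n\ge3$, the reset threshold of a synchronizing reversible $n$-automaton with zero and $k$ letters is at most $16\,n^{3/2}\sqrt{k\ln n}$.
\end{theorem}

We estimate the cost of adding one token to a random set of tokens. Two steps of the argument come from the analysis of Boolean functions: inequality \eqref{eq:levelone} below is a form of the level-one inequality, and the final integration uses the Margulis--Russo formula; see~\cite{OD14}.

\begin{proof}
Let $P$ be the set of non-zero states. For $X\subseteq P$, let $V(X)$ be the minimum length of a word that sends all states of $X$ to $0$. We have to bound $V(P)$. The function $V$ is monotone. Moreover, $V(X\cup\{q\})\le V(X)+n-1$, since one can deal with $X$ first and with the image of $q$ afterwards. In particular, $V(X)\le(n-1)^2$.

Fix $0<p<1$, and let $X$ contain each state of $P$ independently with probability $p$. Write $\xi_q$ for the indicator of the event $q\in X$, and put
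\[
f(q)=\E\bigl[V(X\cup\{q\})-V(X\setminus\{q\})\bigr],\qquad
\lambda=3\ln n,\qquad \beta=\frac{\lambda}{p(1-p)} .
\]
Then $0\le f(q)\le n$, and conditioning on $\xi_q$ gives
\begin{equation}\label{eq:cov}
\E\bigl[V(X)(\xi_q-p)\bigr]=p(1-p)f(q).
\end{equation}

Let $x$ be a letter. By reversibility, there is a permutation $\pi_x$ of $P$ such that $q\pi_x=q\cdot x$ whenever $q\cdot x\ne0$. We claim that, for every $A\subseteq P$,
\begin{equation}\label{eq:levelone}
\sum_{q\in A}\bigl(f(q)-f(q\pi_x)\bigr)\le\sqrt{2|A|\beta}+\beta .
\end{equation}
Consider the random variables
\[
F=1+V(X\pi_x)-V(X),\qquad Y=\sum_{q\in A}(p-\xi_q).
\]
The letter $x$ maps $X$ into $X\pi_x\cup\{0\}$, so $F\ge0$. Also $F\le n^2$ and $Y\le n$. The set $X\pi_x$ has the same distribution as $X$, and it contains $q\pi_x$ exactly when $X$ contains $q$. Hence $\E F=1$, and by \eqref{eq:cov}
\[
\E[FY]=p(1-p)\sum_{q\in A}\bigl(f(q)-f(q\pi_x)\bigr).
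\]
Bernstein's inequality~\cite[Section~2.8]{BLM13} states that a sum of independent centered variables, each at most $1$ in absolute value, with total variance $v$, exceeds $\tau>0$ with probability at most $\exp\bigl(-\tau^2/(2v+2\tau/3)\bigr)$. We apply it to $Y$ with $v=|A|p(1-p)$ and $\tau=\sqrt{2v\lambda}+2\lambda/3$. It shows that $Y>\tau$ has probability at most $e^{-\lambda}=n^{-3}$. As $F\ge0$ and $\lambda\ge3$,
\[
\E[FY]\le\tau\,\E F+n^2\cdot n\cdot n^{-3}=\tau+1\le\sqrt{2v\lambda}+\lambda .
\]
Dividing by $p(1-p)$ proves \eqref{eq:levelone}.

Now take $q\in P$ and a shortest path $q=q_0,q_1,\dots,q_l,0$ from $q$ to the zero. For each letter $x$, let $A_x$ consist of those $q_i$ with $i<l$ that the path leaves by $x$. The states $q_i$ are distinct, so $\sum_x|A_x|\le n$. Summing \eqref{eq:levelone} over the letters and using the Cauchy--Schwarz inequality, we get
\[
f(q)-f(q_l)\le\sqrt{2kn\beta}+k\beta .
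\]
If $y$ is the last letter of the path, then $V(X\cup\{q_l\})\le1+V(X\pi_y)$. Taking expectations gives
\[
(1-p)f(q_l)=\E V(X\cup\{q_l\})-\E V(X)\le1,
\]
whence $f(q_l)\le\beta$. Therefore $f(q)\le\sqrt{2kn\beta}+2k\beta$. If $2k\beta\le n$, the second summand does not exceed the first. If $2k\beta>n$, then $f(q)\le n\le\sqrt{2kn\beta}$. In both cases
\[
f(q)\le2\sqrt{2kn\beta}=2\sqrt{\frac{6kn\ln n}{p(1-p)}} .
\]

It remains to let $p$ vary. The expectation $\E V(X)$ is multilinear in the probabilities of the events $q\in X$, and its partial derivatives are the numbers $f(q)$. Thus, as a polynomial in $p$, it has derivative $\sum_{q\in P}f(q)$. It equals $0$ at $p=0$ and $V(P)$ at $p=1$. Consequently,
\[
V(P)\le2n\sqrt{6kn\ln n}\int_0^1\frac{dp}{\sqrt{p(1-p)}}
=2\pi\sqrt6\;n^{3/2}\sqrt{k\ln n},
\]
and $2\pi\sqrt6<16$.
\end{proof}

It follows that reversible automata with zero need $\Omega(n/\log n)$ letters to have a quadratic reset threshold. Rystsov's series shows that this is optimal up to the logarithm.

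\section{Discussion and a conjecture}

\paragraph*{6.1. The limits of the construction.}
For fixed $k$, no other choice of a code in \eqref{eq:main} improves the order of the second term in Theorem~\ref{thm:binary} or~\ref{thm:ternary}. Indeed, $\gamma\le m\sigma$, so $\gamma-\omega\sigma\le(m-\omega)\sigma$. A list of distinct words of total length at most $n$ over a fixed alphabet has $m=O(n/\log n)$. This settles the case $k\ge3$.

For $k=2$, group the words $u_2,\dots,u_m$ by the length $i$ of their longest common prefix with $u_1$. The words of one group agree in their first $i+1$ letters. A binary tree with $m_i$ leaves has at least $m_i-1$ inner nodes, so a group of $m_i$ words has at least $m_i-1$ proper prefixes of length greater than $i$. These prefixes are different for different groups and are not prefixes of $u_1$, so each of them contributes to $\omega$. There are at most $\sqrt{2\sigma}$ non-empty groups, because the words of the $i$-th group are longer than $i$. Hence $m-\omega\le1+\sqrt{2\sigma}$, and $\gamma-\omega\sigma$ is at most $O(n^{3/2})$.

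The earlier series of~\cite{Ma08,AV19} are obtained by attaching a path of $t$ new states to a binary reversible automaton with $N$ states. This raises the reset threshold by $Nt+O(n)$, where $n=N+t$; see~\cite{AV19}. By Theorem~\ref{thm:reversible}, that approach cannot go beyond $n^2/4+O(n^{3/2}\sqrt{\log n})$, whichever reversible automaton one starts with.

\paragraph*{6.2. The leading coefficient.}
Theorem~\ref{thm:reversible} suggests that, over a fixed alphabet, a part of an automaton that stores many tokens also lets many tokens move at once. Then almost every state would serve either for storage or for delay, and the best balance of the two gives $n^2/4$. This is only a heuristic. The proof of Theorem~\ref{thm:reversible} relies on a distribution of token sets that every letter preserves, and we have no substitute for it when letters merge non-zero states. We therefore leave the following as a conjecture.

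\begin{conjecture}
For every fixed $k\ge2$, we have $Z_k(n)=\bigl(\frac14+o(1)\bigr)n^2$.
\end{conjecture}

By Theorem~\ref{thm:ternary}, for $k\ge3$ the term $o(1)$ here cannot tend to zero faster than $1/\log n$. We do not know whether the gap between two and three letters in our bounds belongs to the functions $Z_k(n)$ or only to the construction.

\begin{thebibliography}{99}

\bibitem{AC75}
\textsl{A.\,V.\,Aho, M.\,J.\,Corasick}, Efficient string matching: an aid to bibliographic search, Comm.\ ACM, 18 (1975), 333--340.

\bibitem{AGV13}
\textsl{D.\,S.\,Ananichev, V.\,V.\,Gusev, M.\,V.\,Volkov}, Primitive digraphs with large exponents and slowly synchronizing automata, J.\ Math.\ Sci., 192 (2013), 263--278.

\bibitem{AV19}
\textsl{D.\,Ananichev, V.\,Vorel}, A new lower bound for reset threshold of binary synchronizing automata with sink, J.\ Automata, Languages and Combinatorics, 24 (2019), 153--164; see also arXiv:1701.07954.

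\bibitem{Bl15}
\textsl{S.\,R.\,Blackburn}, Non-overlapping codes, IEEE Trans.\ Inform.\ Theory, 61 (2015), 4890--4894.

\bibitem{BLM13}
\textsl{S.\,Boucheron, G.\,Lugosi, P.\,Massart}, Concentration Inequalities, Oxford University Press, 2013.

\bibitem{Gi60}
\textsl{E.\,N.\,Gilbert}, Synchronization of binary messages, IRE Trans.\ Inform.\ Theory, 6 (1960), 470--477.

\bibitem{Ma08}
\textsl{P.\,V.\,Martyugin}, A series of slowly synchronizing automata with a zero state over a small alphabet, Inform.\ and Comput., 206 (2008), 1197--1203.

\bibitem{OD14}
\textsl{R.\,O'Donnell}, Analysis of Boolean Functions, Cambridge University Press, 2014.

\bibitem{Pr11}
\textsl{E.\,V.\,Pribavkina}, Slowly synchronizing automata with zero and uncovering sets, Math.\ Notes, 90 (2011), 411--417.

\bibitem{Ry97}
\textsl{I.\,K.\,Rystsov}, Reset words for commutative and solvable automata, Theor.\ Comput.\ Sci., 172 (1997), 273--279.

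\bibitem{Ry24}
\textsl{A.\,Ryzhikov}, On shortest products for nonnegative matrix mortality, arXiv:2405.19622.

\bibitem{Vo22}
\textsl{M.\,V.\,Volkov}, Synchronization of finite automata, Russian Math.\ Surveys, 77 (2022), 819--891.

\bibitem{Vo25}
\textsl{M.\,V.\,Volkov}, List of results on the \v{C}ern\'y conjecture and reset thresholds for synchronizing automata, arXiv:2508.15655.

\end{thebibliography}
\end{document}
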